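\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Fefferman's theorem in almost complex manifolds]
{A short proof of Fefferman's theorem in almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gaussier and Sukhov on the smooth
extension of biholomorphisms between strictly pseudoconvex domains in almost
complex manifolds of any dimension. Nonisotropic scaling and model structures
are replaced by a weak limit argument in one complex variable. Apart from the
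existence of small pseudoholomorphic discs, only classical linear analysis
is used.
\end{abstract}

\maketitle

\section*{Introduction and main result}

In 1974 Fefferman~\cite{fe} proved that biholomorphisms between smoothly
bounded strictly pseudoconvex domains of $\C^n$ are smooth up to the boundary.
His proof, like its simplification by Bell and Ligocka~\cite{be-li}, depends on
the Bergman kernel. A second approach grew out of the work of
Webster~\cite{we} and Nirenberg-Webster-Yang~\cite{nwy}, and was developed by
Pinchuk-Khasanov~\cite{pi-kh} and Forstneri\v c~\cite{fo}. One lifts the map to
a bundle in which the boundary becomes the totally real edge of a wedge, and
one applies a reflection principle. This approach still makes sense when the
complex structure is not integrable. It led to the following result, due to
Coupet, Gaussier and Sukhov~\cite{cgs} in real dimension four and to Gaussier
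and Sukhov~\cite{gs} in general.

\begin{theorem}\label{main}
Let $f:D\to D'$ be a smooth diffeomorphism between relatively compact, smoothly
bounded domains in real manifolds. Let $J$ be a smooth almost complex structure
on $\bar D$ for which $D$ is strictly pseudoconvex. The following conditions
are equivalent:

$(a)$ $f$ is the restriction of a smooth diffeomorphism from $\bar D$ onto
$\bar D'$;

$(b)$ the structure $J':=f_*(J)$ has a smooth extension to $\bar D'$, for which
$D'$ is strictly pseudoconvex.
\end{theorem}

The dimension is arbitrary, and no global plurisubharmonic defining function is
assumed.

The proofs known to us (\cite{cgs,gs}, see also \cite{cgs2} and, for proper
maps, \cite{bc}) have a common core. Estimates of the Kobayashi metric show
that the cotangent lift of $f$ is bounded in a wedge, and that all its fibre
components but one tend to zero at the edge. The difficulty is to prove that
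the last component, say $a$, has real nonzero boundary values. In \cite{gs}
this is obtained by nonisotropic scaling. The limit structures need not be
integrable, so one has to describe their complex hypersurfaces and to study the
biholomorphisms between the model domains. In the integrable case
Forstneri\v c~\cite{fo} avoids scaling by means of the Julia-Carath\'eodory
theorem.

Our observation is that it suffices to know the boundary values of $a$
\emph{almost everywhere}, and that these are easy to find. On a straight
half-disc in the wedge, $a$ is a bounded holomorphic function plus a continuous
one, so it converges strongly at the edge. The invariance of the tautological
form gives $ab\to i\kappa$ with $\kappa$ real and nonzero. Here $b$ is a
bounded function whose real part is a tangential derivative of a function
vanishing at the edge. Thus $\re b$ tends weakly to zero, and the limit of $a$
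is real and nonzero. We have not met this argument in the literature.

A linear lemma, proved by the maximum principle, turns this information into a
H\"older estimate. The same lemma, repeated, gives smoothness. Hence we also
dispense with discs attached to totally real manifolds, with their boundary
regularity, and with theorems on separate smoothness. The general plan, through
the conormal bundle, remains that of \cite{tu,cgs,gs}, but no result of these
papers is used.

The paper is organized as follows. Section one lists the classical tools.
Section two deals with the conormal bundle and with holomorphic maps in wedges.
Section three contains the first estimates of $f$ near the boundary.
Theorem~\ref{main} is proved in section four.

\section{Preliminaries}

Smooth means $C^\infty$. Manifolds carry fixed Riemannian metrics, and $C$
denotes a constant which may change from line to line. We write
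$\zeta=\xi+i\eta$ for the variable in $\C$, $\D$ for the unit disc and $\Delta$
for the Laplacian. A map $f$ between almost complex manifolds is
\emph{holomorphic} if $df\circ J=J'\circ df$. A structure smooth on $\bar D$ is
always extended to a neighborhood $M$ of $\bar D$.

\subsection{The Levi form}
For a real function $u$ on $(M,J)$ we set
$$
d^cu=-du\circ J,\qquad \partial u=\tfrac12(du+i\,d^cu),\qquad
\LL u(X)=dd^cu(X,JX).
$$
If $f$ is holomorphic then $\LL(u\circ f)(X)=\LL u(df\,X)$. In particular
$\Delta(u\circ\varphi)=\LL u(\varphi_\xi)$ for a holomorphic disc $\varphi$. At
a local maximum of $u$ we have $\LL u\le0$.

A domain $D=\{\rho<0\}$, with $d\rho\ne0$ on $\partial D$, is \emph{strictly
pseudoconvex} if $\LL\rho$ is positive definite on $\ker\partial\rho$ at each
boundary point. For $K\in\R$ we have
\begin{equation}\label{levi}
\LL(\rho+K\rho^2)(X)=(1+2K\rho)\,\LL\rho(X)+8K|\partial\rho(X)|^2 .
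\end{equation}
Taking $K$ large, we may and will choose the defining function so that its Levi
form is positive definite on the whole tangent space near $\partial D$.

\subsection{Classical tools}
We use the following three results.

\smallskip
\noindent{\bf Theorem A} (Nijenhuis-Woolf \cite{nw}, see also \cite{si}).
{\it For a compact subset of $(M,J)$ there are $r_0,C>0$ such that, for each
point $q$ of this subset and each unit vector $X\in T_qM$, there is a
holomorphic map $\varphi:r_0\bar\D\to M$ with $\varphi(0)=q$,
$\varphi_\xi(0)=X$ and $\|\varphi\|_{C^2}\le C$.}

\smallskip
\noindent{\bf Theorem B} (interior estimates \cite{gt,dn}).
{\it Let $\A=\sum a_{jk}\partial_j\partial_k+\sum b_j\partial_j+b_0$ act on
vector functions on a ball, where $(a_{jk})$ is real and uniformly positive
definite and the $b_j$ are matrices. On a smaller concentric ball $B$, for
$0<\gamma<1$ and $k\geq0$,
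\begin{align*}
\|w\|_{C^{1,\gamma}(B)}&\le C(\sup|w|+\sup|\A w|),\\
\|w\|_{C^{k+2,\gamma}(B)}&\le C_k(\sup|w|+\|\A w\|_{C^{k,\gamma}}).
\end{align*}
The constants depend on $\A$ only through its ellipticity and finitely many
$C^l$ norms of its coefficients.}

\smallskip
\noindent{\bf Theorem C} (Fatou).
{\it A bounded holomorphic function on a rectangle has a limit at almost every
point of a side, along the perpendicular to that side.}

\smallskip
We also need the mean value inequality for holomorphic discs
(cf.~\cite[Section 4.3]{ms}). We recall its proof, which goes back to Heinz.

\begin{lemma}\label{heinz}
Let $\psi:\bar\D\to(M,J)$ be holomorphic, with values in a fixed compact set.
If $e^2:=\int_\D|\nabla\psi|^2$ is small enough, then $|\nabla\psi|\le Ce$ on
$\frac12\D$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{heinz}]
Embed $M$ in a Euclidean space and view $J$ as a matrix function.
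Differentiating $\psi_\eta=J(\psi)\psi_\xi$ and $\psi_\xi=-J(\psi)\psi_\eta$
gives $|\Delta\psi|\le C|\nabla\psi|^2$. On a disc of centre $\zeta_0$ and
radius $s$, the decomposition of $\psi$ into a harmonic function and a
potential gives $|\nabla\psi(\zeta_0)|\le C(e/s+s\sup|\Delta\psi|)$. Choose
$\zeta_0$ where $(1-|\zeta|)|\nabla\psi|$ attains its maximum $\mu$, and take
$s=\theta(1-|\zeta_0|)$ with $\theta\le1/2$. We obtain
$$
\mu\le C_0(e/\theta+\theta\mu^2).
$$
If $C_0\mu>1$, the choice $\theta=1/(2C_0\mu)$ gives $4C_0^2e\ge1$, which is
excluded. So $C_0\mu\le1$, and $\theta=1/2$ gives $\mu\le4C_0e$.
\end{proof}

\section{Totally real submanifolds and wedges}

\subsection{The conormal bundle}
Let $(M,J)$ have real dimension $2n$, let $\pi:\Lambda\to M$ be the bundle of
$(1,0)$-forms, and let $\Theta$ be the tautological form on $\Lambda$, defined
by $\Theta_\ell(V)=\ell(d\pi\,V)$. The \emph{conormal bundle} of a strictly
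pseudoconvex domain $D=\{\rho<0\}$ is the $2n$-dimensional manifold
$$
\Sigma=\{\tau\,\partial\rho(q):\ q\in\partial D,\ \tau\in\R\setminus\{0\}\}
\subset\Lambda .
$$
The structure defined below is a bundle almost complex structure in the sense
of \cite{bt}. Part $(iii)$ goes back to Webster~\cite{we} and
Tumanov~\cite{tu}. For the lifted structure on $T^*M$ it is due to
Spiro~\cite{sp}, whose argument we follow.

\begin{proposition}\label{lift}
$(i)$ There is a unique almost complex structure $\tilde J$ on $\Lambda$ such
that $\pi$ is holomorphic and $d\Theta$ has no component of type $(1,1)$.

$(ii)$ If $f$ is a biholomorphism, its lift $F(\ell)=\ell\circ df^{-1}$ is
holomorphic and satisfies $F^*\Theta'=\Theta$.

$(iii)$ $\Sigma$ is totally real, that is,
$T\Sigma\cap\tilde JT\Sigma=\{0\}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{lift}]
$(i)$ Let $\omega^1,\dots,\omega^n$ be a local basis of $(1,0)$-forms, so that
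$\Theta=\sum p_j\omega^j$ in the associated fibre coordinates. Write
$(d\omega^j)^{1,1}=\sum_k\omega^k\wedge\gamma^j_k$ with $(0,1)$-forms
$\gamma^j_k$, and set
\begin{equation}\label{theta}
\vartheta_k=dp_k-\sum_jp_j\gamma^j_k .
\end{equation}
Then
$d\Theta=\sum\vartheta_k\wedge\omega^k+
\sum p_j\big((d\omega^j)^{2,0}+(d\omega^j)^{0,2}\big)$.
Thus the two conditions hold exactly when all the $\omega^k$ and $\vartheta_k$
are of type $(1,0)$. Together with their conjugates these forms are a basis.
This proves local existence and uniqueness, hence $(i)$.

$(ii)$ The definitions give $\pi'\circ F=f\circ\pi$ and $F^*\Theta'=\Theta$. By
uniqueness, $F$ pulls $\tilde J'$ back to $\tilde J$.

$(iii)$ Let $V$ and $\tilde JV$ be tangent to $\Sigma$, and let $X=d\pi\,V$.
Both $X$ and $JX$ are tangent to $\partial D$, so $d^c\rho$ vanishes on them.
The restriction of $\Theta$ to $\Sigma$ is $\frac i2\tau\,\pi^*d^c\rho$. Since
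$d\Theta$ has no $(1,1)$ component,
$$
0=d\Theta(V,\tilde JV)=\tfrac i2\,\tau\,\LL\rho(X).
$$
Hence $X=0$ and $V$ is tangent to a fibre. On the fibres $\tilde J$ is
multiplication by $i$, so
$V\in\R\,\partial\rho\cap i\R\,\partial\rho=\{0\}$.
\end{proof}

\subsection{A linear reflection lemma}
Let $N$ be a totally real submanifold of dimension $m$ in an almost complex
manifold of real dimension $2m$. If $e(x)$ parametrizes $N$ in a chart, the map
$(x,y)\mapsto e(x)+J(e(x))\,de(x)y$ defines local coordinates $z=x+iy\in\C^m$
in which $N=\R^m$ and $J$ is the standard structure $J_{st}$ at every point of
$N$. We call such coordinates \emph{adapted}. A linear change with real
coefficients preserves this property.

For $0<c,r<1$ consider the wedge
$$
W=W(c,r)=\{x+iy:\ |x|<r,\ |y|<r,\ y_m>c|y|\}
$$
with edge $\{|x|<r\}\subset\R^m$. Its \emph{subwedges} are the $W(c',r')$ with
$c'>c$ and $r'<r$. Its \emph{directions} are the unit vectors $t\in\R^m$ with
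$t_m>c$. The operator $\bar\partial$, without subscript, refers to $J_{st}$.

We denote by $S^\alpha$ the class of smooth (vector) functions $w$ on $W$ such
that, on each subwedge,
$$
|\nabla^kw|\le C_k|y|^{\alpha-k}\qquad(k=0,1,2,\dots).
$$
These classes decrease as $\alpha$ increases. We have
$S^\alpha S^\beta\subset S^{\alpha+\beta}$ and
$dS^\alpha\subset S^{\alpha-1}$, and a smooth function of $z$ and of elements
of $S^0$ is in $S^0$. If $dw\in S^{-1/2}$, integration along segments shows
that $w$ is continuous up to the edge in each subwedge, with
$w(x+iy)-w(x)=O(|y|^{1/2})$. In particular $w\in S^0$.

\begin{lemma}\label{interior}
Let $\A$ be as in Theorem B, with smooth coefficients on $\bar W$. Suppose that
$w$ is smooth, that $w=O(|y|^\alpha)$ on each subwedge, and that
$\A w=B_1dw+B_0w+w_0$ with $B_1\in S^{-1}$, $B_0\in S^{-2}$,
$w_0\in S^{\alpha-2}$. Then $w\in S^\alpha$.
\end{lemma}

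\begin{proof}[Proof of Lemma~\ref{interior}]
For $z$ in a subwedge and $\varepsilon$ small, the ball of centre $z$ and
radius $\varepsilon|y|$ lies in a fixed larger subwedge. Dilate it to the unit
ball and divide $w$ by $|y|^\alpha$. The coefficients and the right-hand side
of the resulting system are bounded in every $C^k$, uniformly in $z$. Apply
Theorem B.
\end{proof}

Slicing a wedge by complex lines, as in the next proof, is a device
of~\cite{pi-kh} (see also~\cite{pss}).

\begin{lemma}\label{reflection}
Let $0<\beta<1$, $w\in S^{-1/2}$ and $\bar\partial w\in S^{\beta-1}$. Suppose
that for each direction $t$ the functions $x\mapsto\im w(x+i\eta t)$ tend to
zero in the sense of distributions as $\eta\to0^+$. Then $\im w\in S^\beta$ and
$dw\in S^{\beta-1}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{reflection}]
We may assume that $w$ is scalar. Put $v=\im w$. Fix a subwedge $W(c',r')$, set
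$s=(r-r')/3$, and consider the rectangle
\begin{equation}\label{rect}
Q=\{\zeta:\ |\xi|\le s,\ 0<\eta\le s\}.
\end{equation}
Let $v_\varepsilon$ be the convolution of $v$ in $x$ with a standard mollifier
of radius $\varepsilon<s$. For $|x|<r'$ and a direction $t$ with $t_m>c'$, let
$u(\zeta)=v_\varepsilon(x+\zeta t)$. Since
$\partial^2w/\partial z_j\partial\bar z_k\in S^{\beta-2}$, we have on $Q$
$$
|u|\le C\eta^{-1/2},\qquad|\Delta u|\le C\eta^{\beta-2},
$$
with $C$ independent of $x,t,\varepsilon$. By hypothesis $u\to0$ as $\eta\to0$,
uniformly in $\xi$. Consider the barrier
$$
H(\zeta)=\eta^\beta+\im(s-\zeta)^{-1/2}-\im(s+\zeta)^{-1/2}.
$$
We have $H\ge\eta^\beta$ on $Q$, $H\ge(2\eta)^{-1/2}$ on the vertical sides,
and $\Delta H=-\beta(1-\beta)\eta^{\beta-2}$. The maximum principle gives
$|u|\le CH$, and $H(i\eta)\le C\eta^\beta$. Letting $\varepsilon\to0$, we get
$|v|\le C|y|^\beta$ on the subwedge. (For $|y|>s$ this is trivial.)

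As $\Delta v\in S^{\beta-2}$, Lemma~\ref{interior} gives $v\in S^\beta$. Then
$\bar\partial\re w=\bar\partial w-i\bar\partial v\in S^{\beta-1}$. Since
$\re w$ is real, this controls its whole differential.
\end{proof}

\subsection{Holomorphic maps in wedges}
The induction in the next proof is a coordinate form of the geometric bootstrap
of \cite{gs}, carried out directly in the wedge.

\begin{proposition}\label{wedge}
Let $N$ and $N'$ be totally real submanifolds of maximal dimension in almost
complex manifolds with structures $J$ and $J'$, and let $W$ be a wedge in
coordinates adapted to $N$. Let $F$ be a holomorphic map from $W$ to a compact
subset of a chart of the second manifold. If $dF\in S^{-1/2}$ and $F$ maps the
edge into $N'$, then on each subwedge every derivative of $F$ is bounded near
the origin.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{wedge}]
Increasing $c$ slightly and decreasing $r$, we may use coordinates adapted to
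$N'$ at $F(0)$. Then
\begin{equation}\label{hyp}
dF\in S^{-1/2},\qquad\im F\in S^{1/2}.
\end{equation}
The holomorphy of $F$ reads
$$
dF\circ J_{st}-J_{st}\circ dF=(J'(F)-J_{st})\circ dF-dF\circ(J(z)-J_{st}).
$$
This is a system of the form
\begin{equation}\label{system}
\bar\partial F=R(z,F)\,dF,\qquad R=0\ \text{ when $z$ and $F$ are real},
\end{equation}
where $R$ is a smooth function whose values are real linear maps. After a
cutoff, $R$ is defined everywhere. We show that if a map $F$ satisfies
\eqref{hyp} and a system of the form \eqref{system}, then so does $(F,w)$,
where $w=\partial F/\partial x_j$.

The function $R(z,F)$ is a combination of the components of $y$ and $\im F$
with coefficients in $S^0$. So it belongs to $S^{1/2}$, and
$\bar\partial F\in S^0\subset S^{-1/4}$. Lemma~\ref{reflection} with
$\beta=3/4$ gives $\im F\in S^{3/4}$ and $dF\in S^{-1/4}$. Returning to
\eqref{system}, we now get $\bar\partial F\in S^{1/2}$, hence
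$\bar\partial w\in S^{-1/2}$. Moreover $\im w=\partial_{x_j}\im F$ tends to
zero at the edge in the sense of distributions. Lemma~\ref{reflection} with
$\beta=1/2$ gives \eqref{hyp} for $w$. Finally
$$
\bar\partial w=R(z,F)\,dw+\big(\partial_{x_j}R+d_FR\cdot w\big)(z,F)\,dF,
$$
and the coefficients of $dw$ and $dF$ vanish when $z$, $F$ and $w$ are real.

By induction, all derivatives of $F$ with respect to $x$ are bounded on
subwedges. Near the origin the vectors $\partial_{x_j}$, $J\partial_{x_j}$ form
a basis, and $dF(J\partial_{x_j})=J'(F)\partial_{x_j}F$. Hence $\partial_yF$ is
a smooth function of $z$, $F$ and $\partial_xF$. Differentiating this relation
repeatedly bounds the remaining derivatives.
\end{proof}

\section{Boundary estimates}

Let $D=\{\rho<0\}$ and $D'=\{\rho'<0\}$ be relatively compact strictly
pseudoconvex domains in $(M,J)$ and $(M',J')$, and let $f:D\to D'$ be a
biholomorphism. For $q\in D$ put $\delta=-\rho(q)$. The following estimates are
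known \cite{cgs}; part $(ii)$ is usually deduced from bounds on the Kobayashi
metric \cite{gs0,ir}. We give a direct proof.

\begin{proposition}\label{estimates}
For $q$ close to $\partial D$ we have:

$(i)$ $C^{-1}\delta\le-\rho'(f(q))\le C\delta$;

$(ii)$ $|df_q|\le C\delta^{-1/2}$, and
$|f^*\partial\rho'(X)|\le C\big(|\partial\rho(X)|+\delta^{1/2}|X|\big)$ for
$X\in T_qM$;

$(iii)$ $f$ extends continuously to $\bar D$, with
$f(\partial D)\subset\partial D'$, and in local coordinates
$|\nabla^kf(q)|\le C_k\delta^{1/2-k}$ for all $k\ge1$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{estimates}]
$(i)$ The map $f$ is proper. So $\rho'\circ f$ tends to zero at $\partial D$,
and its Levi form is nonnegative on a collar $\{-\varepsilon\le\rho<0\}$. Let
$\chi=\rho-K\rho^2$. By \eqref{levi}, for $K$ large and then $\varepsilon$
small, $\LL\chi(\nabla\rho)<0$ on this collar. Choose $\lambda>0$ such that
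$\rho'\circ f\le\lambda\chi$ on $\{\rho=-\varepsilon\}$. The Levi form of
$\rho'\circ f-\lambda\chi$ is positive on $\nabla\rho$, so this function has no
local maximum inside the collar. Therefore
$\rho'\circ f\le\lambda\chi\le\lambda\rho$. The same argument for $f^{-1}$
gives the other inequality.

$(ii)$ Let $|X|=1$ and let $\varphi$ be the disc of Theorem A. Then
$$
|\rho(\varphi(\zeta))+\delta|\le2|\partial\rho(X)||\zeta|+C|\zeta|^2 .
$$
For a large fixed $K$, this is at most $\delta/2$ when
$$
|\zeta|\le s:=\frac{\delta}{K\big(|\partial\rho(X)|+\delta^{1/2}\big)} .
$$
Put $\psi(\zeta)=f(\varphi(s\zeta))$ and $u=\rho'\circ\psi$ on $\bar\D$. By
$(i)$, $|u|\le C\delta$. Thus $\psi$ stays near $\partial D'$, and
$\Delta u=\LL\rho'(\psi_\xi)$ is comparable to $|\nabla\psi|^2$. Integrating
$\Delta u$ against a cutoff function gives
$\int_{\frac12\D}|\nabla\psi|^2\le C\delta$. By Lemma~\ref{heinz},
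$|\nabla\psi|^2\le C\delta$ on $\frac14\D$. On that disc
$|u|+|\Delta u|\le C\delta$, so $|\nabla u(0)|\le C\delta$ by Theorem B. As
$\psi_\xi(0)=s\,df\,X$, we have proved
$$
s\,|df\,X|\le C\delta^{1/2},\qquad s\,|f^*\partial\rho'(X)|\le C\delta .
$$
This gives $(ii)$.

$(iii)$ The continuous extension is obtained by integrating
$|df|\le C\delta^{-1/2}$ along normals. We can thus work in charts around a
boundary point and its image. For a vector field $X$, differentiating
$(JX)f=J'(f)Xf$ and $Xf=-J'(f)(JX)f$ gives
$$
X^2f+(JX)^2f=\big(JX(J'(f))\big)Xf-\big(X(J'(f))\big)(JX)f-J'(f)[X,JX]f .
$$
Summing over the coordinate fields, we obtain an elliptic system
$\A f=G(\cdot,f,df)$, where $G$ is smooth and is the sum of a quadratic and a
linear term in $df$. For a small fixed $\varepsilon$, consider on the unit ball
the map
$$
\hat f(\nu)=\delta^{-1/2}\big(f(q+\varepsilon\delta\nu)-f(q)\big).
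$$
By $(ii)$ it is bounded in $C^1$. It solves a system of the same form, whose
ellipticity and coefficients, with all their derivatives, are controlled
uniformly in $q$. Theorem B bounds $\hat f$ first in $C^{1,\gamma}$, and then
successively in each $C^{k,\gamma}$, on smaller balls. This is $(iii)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

If $(a)$ holds, $f$ transports $J$, a defining function and its Levi form from
$\bar D$ to $\bar D'$, and $(b)$ follows. Assume $(b)$. Then
Proposition~\ref{estimates} applies to $f$ and to $g=f^{-1}$. By symmetry it is
enough to prove that every derivative of $f$ is bounded near a given point
$q_0\in\partial D$.

\medskip
\noindent{\it Step one: the lift of $f$ in a wedge.}
Let $m=2n$. On $\Lambda$ take coordinates $z=x+iy\in\C^m$ adapted to $\Sigma$
and centred at $\partial\rho(q_0)$. The function $\tilde\rho=\rho\circ\pi$
vanishes on $\Sigma$ and has nonzero differential. After a linear change with
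real coefficients,
\begin{equation}\label{rho}
-\tilde\rho=y_m+O(|z||y|).
\end{equation}
The section $\sigma:q\mapsto\partial\rho(q)$ maps $\partial D$ into $\Sigma$,
so $|y(\sigma(q))|\le C|\rho(q)|$. By \eqref{rho} there is $c\in(0,1/2)$ such
that
\begin{equation}\label{section}
y_m>2c|y|\quad\text{at $\sigma(q)$, for all $q\in D$ near $q_0$.}
\end{equation}
Let $W=W(c,r)$, with $r$ so small that $-\tilde\rho$ is comparable to $|y|$ on
$W$. The lift $F$ of $f$ is defined and holomorphic on $W$.

Near $f(q_0)$ choose a basis $\omega^1,\dots,\omega^n$ of $(1,0)$-forms with
$\omega^n=\partial\rho'$. Decreasing $r$, we can write $F=(h,P)$, where
$h=f\circ\pi$ and $P=(P_1,\dots,P_n)$ are the fibre coordinates in this basis.
By Proposition~\ref{estimates}$(iii)$, $dh\in S^{-1/2}$.

A point $z\in W$ is a form $\ell=\tau\,\partial\rho(\pi(z))+O(|y|)$ with $\tau$
bounded. By Proposition~\ref{estimates} applied to $g$,
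$$
F(z)=\ell\circ dg=\tau\,g^*\partial\rho+O(|y|^{1/2}).
$$
This form is bounded, and it is $O(|y|^{1/2})$ on $\ker\partial\rho'$. That is,
\begin{equation}\label{P}
P_k=O(|y|^{1/2})\quad(k<n),\qquad P_n=O(1).
\end{equation}

Since $F$ is holomorphic, it pulls the forms \eqref{theta} of the target back
to forms of type $(1,0)$. Hence
\begin{equation}\label{linear}
\bar\partial_{\tilde J}P_k=\sum_jP_j\,h^*\gamma^j_k,\qquad
h^*\gamma^j_k\in S^{-1/2}.
\end{equation}
For each coordinate field $V$ this reads $(V+i\tilde JV)P=B_VP$ with
$B_V\in S^{-1/2}$. Applying $V-i\tilde JV$ and summing over $V$, we get a
system as in Lemma~\ref{interior}. Therefore $P\in S^0$. As
$\tilde J-J_{st}\in S^1$, we have
$\bar\partial P-\bar\partial_{\tilde J}P\in S^0$, and \eqref{linear} gives
\begin{equation}\label{dbarP}
P\in S^0,\qquad\bar\partial P\in S^{-1/2}.
\end{equation}

\medskip
\noindent{\it Step two: the boundary values of $P_n$.}
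Fix a point $x$ of the edge and a direction $t$. Let $Q$ be the rectangle
\eqref{rect}, with $s$ so small that $x+\zeta t$ stays in a subwedge for
$\zeta\in Q$. Set
$$
a(\zeta)=P_n(x+\zeta t),\qquad\psi(\zeta)=h(x+\zeta t),\qquad
b=\partial\rho'(\psi_\xi).
$$

\smallskip
{\it Claim. For almost every $\xi\in[-s,s]$ the limit
$a^*(\xi)=\lim_{\eta\to0}a(\xi+i\eta)$ exists and is real, and $|a^*|$ is
essentially bounded below by a positive constant.}

\smallskip
We first prove that the limit exists. By \eqref{dbarP}, $a$ is bounded and
$a_{\bar\zeta}=O(\eta^{-1/2})$. The integral of $|a_{\bar\zeta}|\,1_Q$ over any
disc of radius $\varepsilon$ is thus $O(\varepsilon^{3/2})$. Summing over
dyadic annuli, we see that the disc of radius $\varepsilon$ around the pole
contributes $O(\varepsilon^{1/2})$ to the Cauchy transform $T$ of
$a_{\bar\zeta}1_Q$. So $T$ is continuous on $\C$, and $a-T$ is bounded and
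holomorphic inside $Q$. By Theorem C the limit $a^*$ exists almost everywhere.
By dominated convergence it is also a limit in $L^2(-s,s)$.

Next we prove that $\psi_\xi\in L^2(Q)$. We have $|dh|\le C\eta^{-1/2}$ and
$\tilde Jt=it+O(\eta)$. Therefore $\psi_\eta=J'\psi_\xi+O(\eta^{1/2})$ and
$$
dd^c\rho'(\psi_\xi,\psi_\eta)=\LL\rho'(\psi_\xi)+O(1)
\ge C^{-1}|\psi_\xi|^2-C .
$$
By Proposition~\ref{estimates}$(ii)$ the form $\psi^*\partial\rho'$ is bounded,
and hence so are $b$ and $\psi^*d^c\rho'$. Stokes' formula on
$Q\cap\{\eta\ge\varepsilon\}$, with $\varepsilon\to0$, gives
$\int_Q|\psi_\xi|^2<\infty$. Since $1/\eta$ is not integrable, there is a
sequence $\eta_k\to0$ with
\begin{equation}\label{energy}
\eta_k\int_{-s}^s|\psi_\xi(\xi+i\eta_k)|^2\,d\xi\to0 .
\end{equation}
After extraction, $b(\cdot+i\eta_k)$ converges weakly in $L^2(-s,s)$ to a
bounded function $b^*$. Now $2\re b=\partial_\xi(\rho'\circ\psi)$, and
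$\rho'\circ\psi\to0$ uniformly as $\eta\to0$. Hence $\re b^*=0$.

Finally we evaluate the identity $\Theta=F^*\Theta'$ on the vector $t$ at the
point $x+\zeta t$. By \eqref{P},
\begin{equation}\label{key}
\Theta(t)=\sum_jP_j\,\omega^j(\psi_\xi)=ab+O(\eta^{1/2}|\psi_\xi|).
\end{equation}
The left-hand side is smooth up to $\eta=0$. There
$\Theta=\tau\,\pi^*\partial\rho$ with $\tau$ real and nonzero, and
$d\tilde\rho(t)=0$. So its boundary value is $i\kappa(\xi)$, where
$$
\kappa=-\tfrac12\,\tau\,d\tilde\rho(it).
$$
The function $\kappa$ is real and continuous. It does not vanish, because
$-\tilde\rho$ is comparable to $|y|$. Let $\eta=\eta_k\to0$ in \eqref{key}. The
error term tends to zero in $L^2$ by \eqref{energy}. The bounded factors $a$
and $b$ converge strongly and weakly, respectively. Thus
$$
a^*b^*=i\kappa\quad\text{almost everywhere}.
$$
As $b^*$ is purely imaginary and bounded, $a^*$ is real and
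$|a^*|\ge|\kappa|/C$. This proves the Claim.

\medskip
\noindent{\it Step three: conclusion.}
Fix a direction $t$. By the Claim, \eqref{P} and Fubini's theorem,
$\im P(x+i\eta t)\to0$ for almost every $x$. Since $P$ is bounded, the
convergence also holds in the sense of distributions. In view of \eqref{dbarP},
Lemma~\ref{reflection} with $\beta=1/2$ gives $dP\in S^{-1/2}$.

So $dF\in S^{-1/2}$, and $F$ is continuous up to the edge in each subwedge. On
the edge $h$ takes values in $\partial D'$, and $P_k=0$ for $k<n$. By the Claim
and continuity, $P_n$ is real and nonzero there. In other words, $F$ maps the
edge into the conormal bundle $\Sigma'$ of $D'$, which is totally real by
Proposition~\ref{lift}.

By Proposition~\ref{wedge}, every derivative of $F$ is bounded near the origin
in $W(2c,r/2)$. By \eqref{section}, $\sigma$ maps the points of $D$ near $q_0$
into this subwedge. Since $\sigma$ is smooth on $\bar D$ and
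$$
f=\pi'\circ F\circ\sigma,
$$
every derivative of $f$ is bounded near $q_0$. Hence $f$ extends smoothly to
$\bar D$. Likewise $g$ extends smoothly to $\bar D'$, and the two extensions
are inverse to each other by continuity. \qed

\end{document}
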